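\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dz}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Lattice polygons and lacunary maximal operators]
{Lattice polygons and lacunary maximal operators on convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cen and Wu showed that the cap condition in Wright's Problem 16 does not
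imply restricted weak type $(p,p)$ for the lacunary maximal operator of a
convex boundary when $1<p<(\sqrt{13}-1)/2$ or $p>3$. We give a short proof
that treats both ranges at once. The domain is given by an explicit formula,
is smooth and strictly convex, and has exactly one point of zero curvature.
Its caps decay uniformly in the direction, and the maximal inequality fails
for almost every choice of the interior origin. We also give a short proof
of the sufficient curvature condition of Cen and Wu, by one argument for all
$1<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivations}
Given a bounded convex domain $\Omega\subseteq\R^2$, write $\sigma$ for
arclength on $\partial\Omega$, without normalisation. When $0\in\Omega$, the
associated lacunary maximal operator is
\[
 M_\sigma f(x)=\sup_{k\in\Z}
 \Big|\int_{\partial\Omega}f(x-2^ky)\dd\sigma(y)\Big|.
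\]
For the circle, its $L^p$ boundedness for $p>1$ goes back to
C.~P.~Calder\'on \cite{Calderon}. Duoandikoetxea and Rubio de Francia
\cite{DR} showed that any power decay of $\widehat\sigma$ is enough.

To treat flatter boundaries, Seeger and Wright \cite{SW} used the lengths of
caps. For $\omega\in S^1$, denote by $\ell^\pm(\omega)$ the two supporting
lines with normal $\omega$. Fix a small $\delta_*\in(0,1)$ and put
\[
 \begin{split}
 \Lambda_\Omega(\omega,\delta)
 &=\max_\pm\sigma\{y\in\partial\Omega:\dist(y,\ell^\pm(\omega))\le\delta\},\\
 \mathcal C_p(\Omega)
 &=\sup_{\omega\in S^1}\int_0^{\delta_*}
       \Lambda_\Omega(\omega,\delta)^p\frac{\dd\delta}{\delta}.
 \end{split}
\]
Neither quantity changes when $\Omega$ is translated.

\begin{theoremA}[Seeger--Wright {\cite[Theorem~1.2 and (6)]{SW}}]
If $1<p<\infty$ and $M_\sigma$ is bounded on $L^p(\R^2)$, then
$\mathcal C_p(\Omega)<\infty$. For $p=2$ the converse holds.
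\end{theoremA}

The converse for the other exponents was posed as a problem.

\begin{problem}[Wright {\cite[Problem~16, precise form]{Problems}}]
\label{prob:wright}
Let $p\ne2$. Is $M_\sigma$ bounded on $L^p(\R^2)$ whenever
$\mathcal C_p(\Omega)<\infty$?
\end{problem}

Cen and Wu \cite{CW} answered Problem~\ref{prob:wright} in the negative for
$1<p<(\sqrt{13}-1)/2$ and for $p>3$, with a separate curve and a separate
lower bound for each range. They also found a sufficient condition in terms
of curvature. Our purpose is to give much shorter proofs of both theorems.
No result of \cite{CW} is used. We do not enlarge the range of exponents.

\subsection{Main results}
The restricted weak-type constant of an operator $T$ is
\[
 \|T\|^{\mathrm{restricted}}_{L^p\to L^{p,\infty}}
 =\sup_{0<|E|<\infty}\ \sup_{\lambda>0}\
   \lambda\,|\{|T\one_E|>\lambda\}|^{1/p}\,|E|^{-1/p}.
\]
It is at most the weak-type norm, which is at most the strong-type norm.

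\begin{theorem}[The cap condition is not sufficient]\label{thm:negative}
Let $p\in(1,(\sqrt{13}-1)/2)\cup(3,\infty)$. There are $q\in(1,p)$ and a
bounded $C^\infty$ strictly convex domain $\Omega$, whose curvature vanishes
at exactly one point, such that
\begin{equation}\label{eq:caps}
 \sup_{\omega\in S^1}\Lambda_\Omega(\omega,\delta)
 \lesssim[\log(1/\delta)]^{-1/q}\qquad(0<\delta<1).
\end{equation}
In particular $\mathcal C_p(\Omega)<\infty$. Yet for almost every
$o\in\Omega$, arclength $\sigma^o$ on the boundary of $\Omega-o$ satisfies
\begin{equation}\label{eq:failure}
 \|M_{\sigma^o}\|^{\mathrm{restricted}}_{L^p\to L^{p,\infty}}
 =\|M_{\sigma^o}\|_{L^p\to L^{p,\infty}}
 =\|M_{\sigma^o}\|_{L^p\to L^p}=\infty.
\end{equation}
\end{theorem}

Any one of these domains $\Omega-o$ gives \cite[Theorem~1.1]{CW}. By
\eqref{eq:caps}, the cap condition remains insufficient when the supremum
over directions is moved inside the integral.

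\begin{remark}
We keep two ideas of \cite{CW}. The boundary carries blocks of nearly flat
arcs in lattice directions, and the operator is tested on periodic sets,
namely a neighbourhood of a lattice for small $p$ and a union of strips for
large $p$. Three changes shorten the proof.

First, each block follows a lattice \emph{polygon}. Modulo the lattice, all
its sides lie on lines through one point, and this persists under dilation
by $2^k$, $k\ge0$. The phases of the individual arcs, which \cite{CW}
controls by an overlap estimate in one range and programs one at a time in
the other, are therefore governed by a single vector, the origin. We choose
it at random and apply Chebyshev's inequality. This combines the classical
covering by random translates (see \cite{SteinLimits}) with the pairwise
independence used in two-point sampling \cite{CG}.

Second, the sides have slopes $1,\dots,N$, and a thin box replaces the disc,
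as in Elekes's extremal example for the Szemer\'edi--Trotter theorem
\cite{Elekes}. No primitive vectors have to be counted or spaced. The two
ranges of $p$ differ only by exchanging the box and the strips.

Third, we add the smoothed polygons to a very flat convex function, instead
of cutting holes in a given curvature. There are then no slopes or heights
to match, and the cap bound follows from one lower bound for the turning of
the tangent.
\end{remark}

For the second theorem $\Omega$ need not be smooth. Its tangent angle is a
monotone function of arclength, whose a.e.\ derivative is the curvature
$\kappa$. Following \cite{CW}, put
\[
 \kappa_*(y)=\operatorname*{ess\,inf}_{y'\in\partial\Omega}
             \{\kappa(y')+d_{\partial\Omega}(y,y')\},
\]
where $d_{\partial\Omega}$ is the distance along the boundary.

\begin{theorem}[A sufficient condition, Cen--Wu {\cite[Theorem~1.2]{CW}}]
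\label{thm:positive}
Let $1<p<\infty$, and let $\Omega$ be a bounded convex domain containing the
origin. Then $M_\sigma$ is bounded on $L^p(\R^2)$ provided that
\begin{equation}\label{eq:curvature}
 \int_{\partial\Omega}[\log(e+\kappa_*(y)^{-1})]^{1/p}\dd\sigma(y)<\infty.
\end{equation}
\end{theorem}

The proof in \cite{CW} treats $p<2$, $p=2$ and $p>2$ separately. We obtain
the integral \eqref{eq:curvature} directly, by integrating the classical
bound for shifted maximal functions along the boundary. The remainder is
handled by Fourier decay and interpolation, in the manner of \cite{DR}.

\subsection{Organization}
Both theorems are proved in Section~\ref{sec:main}. The construction of the
domain, the covering lemma and two standard estimates are in
Section~\ref{sec:auxiliary}. Theorem~\ref{thm:negative} needs only
Lemmas~\ref{lem:domain} and~\ref{lem:cover}.

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\eqsim Y$ for
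$X\lesssim Y\lesssim X$. Constants are allowed to depend on the exponents,
the domain and fixed auxiliary functions, but never on the indices $n,j,k$.
For a finite measure or integrable function $\eta$, let $D_k\eta$ be its
pushforward under $y\mapsto2^ky$, and let
$M_\eta f=\sup_{k\in\Z}|D_k\eta*f|$. The $L^p$ operator norm is
$\|\cdot\|_{p\to p}$. The torus $\T^2=\R^2/\Z^2$ has measure one, and its
subsets are identified with periodic subsets of $\R^2$. Finally,
$\dz{s}=\dist(s,\Z)$.

\section{Proofs of the main results}\label{sec:main}
\subsection{Proof of Theorem~\ref{thm:negative}}
\begin{proof}
\textbf{Parameters.}
For $r>0$ set
\[
 (\alpha,\beta)=
 \begin{cases}
  \big(3+2r,\ r/p\big),& p>3,\\
  \big(r,\ (3+2r)/p-3-r\big),& 1<p<(\sqrt{13}-1)/2.
 \end{cases}
\]
Fix $r$ so that $1<\alpha<p$ and $\beta>0$. In the first case any small $r$
will do. In the second take $r$ slightly below $p$, since
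$\beta\to(3-p-p^2)/p>0$ as $r\to p$. Then fix $q\in(\alpha,p)$ and an
integer $b>1/\beta$, and put
\begin{equation}\label{eq:Nm}
 N=N_n=2^{bn},\qquad m=m_n=\frac{2^{-n}}{3N}=\frac13N^{-1-1/b}.
\end{equation}

Let $\Omega$ be the domain of Lemma~\ref{lem:domain}. It has the required
regularity and satisfies \eqref{eq:caps}. For every large $n$ its boundary
contains an arc
\begin{equation}\label{eq:arc}
 y(t)=P+A\big(t,G(t)\big),\quad 0\le t\le3N,\qquad
 |y'(t)|\ge m,\quad\|A\|\lesssim1,
\end{equation}
where the point $P$, the invertible matrix $A$ and the function $G$ depend
on $n$, and
\begin{equation}\label{eq:polygon}
 \dz{G(t)-it}\le2^{-2N^q}\qquad
 \text{for }t\in I_i=[3i-1,3i],\quad 1\le i\le N.
\end{equation}
Put $\rho=N^{-1-r}$ and $J=\lceil N^q\rceil$. We take $n$ so large that
$2^{-N^q}\le\rho$ and $N\rho\le1/6$.

\smallskip\noindent\textbf{A box and a union of strips.}
In $\T^2$ consider
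\[
 B_\rho=\{v:\dz{v_1}\le\rho/N,\ \dz{v_2}\le\rho\},\qquad
 S_\rho=\bigcup_{i=1}^N\{v:\dz{v_2-iv_1}\le\rho\}.
\]
Each strip has measure $2\rho$, and two distinct strips meet in measure
$4\rho^2$. Hence $2N\rho-2(N\rho)^2\le|S_\rho|\le2N\rho$, and
\begin{equation}\label{eq:sizes}
 |B_\rho|\eqsim|B_{3\rho}|\eqsim N^{-3-2r},\qquad
 |S_\rho|\eqsim|S_{3\rho}|\eqsim N^{-r}.
\end{equation}
For $0\le k<J$ define
\[
 T_kg(v)=\int_0^{3N}g\big(v-2^k(t,G(t))\big)\dd t\qquad(v\in\T^2).
\]
If $t\in I_i$ and $w=v-2^k(t,G(t))$, then \eqref{eq:polygon} gives
\begin{equation}\label{eq:strip}
 \dz{w_2-iw_1}\le\dz{v_2-iv_1}+\rho.
\end{equation}
For $v\in B_\rho$ the right side is at most $3\rho$ for every $i$. Thus
\begin{equation}\label{eq:large}
 T_k\one_{S_{3\rho}}\ge N\quad\text{on }B_\rho.
\end{equation}
For $v\in S_\rho$ the right side of \eqref{eq:strip} is at most $2\rho$ for
some $i$. Since $2^k$ is an integer, $\dz{w_1}\le\rho/N$ on a subset of
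$I_i$ of measure $2\rho/N$, and there $\dz{w_2}\le3\rho$. Thus
\begin{equation}\label{eq:small}
 T_k\one_{B_{3\rho}}\ge2\rho/N\quad\text{on }S_\rho.
\end{equation}
Let $(E,F,\lambda)$ be $(S_{3\rho},B_\rho,N)$ if $p>3$, and
$(B_{3\rho},S_\rho,2\rho/N)$ otherwise. In both cases \eqref{eq:sizes},
\eqref{eq:large} and \eqref{eq:small} give
\begin{equation}\label{eq:summary}
 T_k\one_E\ge\lambda\one_F\quad(0\le k<J),\qquad
 |F|\eqsim N^{-\alpha},\qquad
 m\lambda|E|^{-1/p}\eqsim N^{\beta-1/b}.
\end{equation}

\smallskip\noindent\textbf{Choice of the origin.}
For $o\in\R^2$ write $z=A^{-1}(o-P)$. Call $o$ good for $n$ if
\[
 U=\{u\in\T^2:u+2^kz\in F\text{ for some }0\le k<J\}
\]
has measure at least $1/2$. By Lemma~\ref{lem:cover}, the points that are
not good occupy a fraction at most $2/(J|F|)\lesssim N^{\alpha-q}$ of each
cell of the lattice $P+A\Z^2$. The cells have diameter $O(1)$, so those
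meeting $\Omega$ have total area $O(1)$. Since
$\sum_nN_n^{\alpha-q}<\infty$, the Borel--Cantelli lemma shows that almost
every $o\in\Omega$ is good for all large $n$. Fix such an $o$.

\smallskip\noindent\textbf{The lower bound.}
Let $n$ be large and $f(x)=\one_E(A^{-1}x)$. By \eqref{eq:arc} and
\eqref{eq:summary}, for $u\in\R^2$ and $0\le k<J$,
\[
 \begin{split}
 D_k\sigma^o*f(Au)
 &\ge m\int_0^{3N}f\big(Au-2^k(y(t)-o)\big)\dd t\\
 &=m\,T_k\one_E(u+2^kz)\ge m\lambda\,\one_F(u+2^kz).
 \end{split}
\]
So $f$ is the indicator of a periodic set of density $|E|$, and the largest
of these $J$ averages is at least $m\lambda$ on the periodic set $AU$, whose
density is at least $1/2$. Restricting $f$ to $\{|x|<R\}$ leaves the $J$
averages unchanged on $\{|x|<R-2^J\diam\Omega\}$. Testing at level
$m\lambda/2$ and letting $R\to\infty$, we obtain
\[
 \|M_{\sigma^o}\|^{\mathrm{restricted}}_{L^p\to L^{p,\infty}}
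 \ge\frac{m\lambda}{2}\,(2|E|)^{-1/p}\eqsim N_n^{\beta-1/b}.
\]
The right side tends to infinity with $n$, which proves \eqref{eq:failure}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}
We smooth each point mass of $\sigma$ at a scale set by the nearby curvature.
\begin{proof}
Let $L$ be the perimeter. For $j\ge1$, repeated bisection divides
$\partial\Omega$ into $2^j$ half-open arcs of length $2^{-j}L$. Let
$\Gamma_j$ be the union of those on which $\kappa\ge2^{-j}$ a.e. The sets
$\Gamma_j$ increase with $j$. By the definition of $\kappa_*$, we have
$y\in\Gamma_j$ as soon as $\kappa_*(y)\ge(1+L)2^{-j}$. Hence
\begin{equation}\label{eq:entry}
 j(y):=\min\{j\ge1:y\in\Gamma_j\}\lesssim\log(e+\kappa_*(y)^{-1}),
\end{equation}
which is finite a.e.\ by \eqref{eq:curvature}.

Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ for $|\xi|\le1$
and $\widehat\varphi=0$ for $|\xi|\ge2$, and let $\varphi_j=D_{-4j}\varphi$.
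The point mass at $y$ is the telescoping sum
\[
 \varphi_{j(y)}(\cdot-y)+\sum_{j\ge j(y)}(\varphi_{j+1}-\varphi_j)(\cdot-y).
\]
Against a fixed Schwartz function the $j$th term is $O(2^{-4j})$, uniformly
in $y$. We may therefore integrate in $y$ to get
$\sigma=\sum_{j\ge0}\nu_j$, where
\[
 \nu_0=\int\varphi_{j(y)}(\cdot-y)\dd\sigma(y),\qquad
 \nu_j=(\one_{\Gamma_j}\sigma)*(\varphi_{j+1}-\varphi_j)\quad(j\ge1).
\]
The function $\varphi_j(\cdot-y)$ is a dyadic dilate of
$\varphi(\cdot-2^{4j}y)$. Thus Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:shift}
 \|M_{\varphi_j(\cdot-y)}\|_{s\to s}\lesssim j^{1/s}
 \qquad(y\in\partial\Omega,\ j\ge1,\ 1<s<\infty).
\end{equation}
By Minkowski's inequality, \eqref{eq:entry} and \eqref{eq:curvature},
\[
 \|M_{\nu_0}\|_{p\to p}\lesssim\int j(y)^{1/p}\dd\sigma(y)<\infty.
\]
In the same way \eqref{eq:shift} gives $\|M_{\nu_j}\|_{s\to s}\lesssim j$
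for $j\ge1$ and $1<s<\infty$.

For $j\ge1$, the transform $\widehat\nu_j$ is supported in
$2^{4j}\le|\xi|\le2^{4j+5}$. Applying Lemma~\ref{lem:decay} to each of the
at most $2^j$ arcs of $\Gamma_j$ yields
\[
 |\widehat\nu_j|\lesssim2^j(2^{-j}2^{4j})^{-1/2}=2^{-j/2}.
\]
Bounding the supremum over $k$ by the $\ell^2$ norm and using Plancherel's
theorem, we get $\|M_{\nu_j}\|_{2\to2}\lesssim2^{-j/2}$. Marcinkiewicz
interpolation now gives $\|M_{\nu_j}\|_{p\to p}\lesssim j2^{-cj}$ for some
$c=c(p)>0$. Summing in $j$ proves $\|M_\sigma f\|_p\lesssim\|f\|_p$ for
Schwartz $f$. The bound extends to $L^p$ by density for finitely many $k$,
and then to all $k$ by monotone convergence.
\end{proof}

\section{Proofs of the auxiliary estimates}\label{sec:auxiliary}
\subsection{A smooth convex boundary that follows lattice polygons}
On each interval $[2^{-n},2^{1-n}]$ we place a polygon with $N_n$ rounded
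corners. The corners turn the tangent on long arcs, and a very flat
background turns it on short ones.

\begin{lemma}[The domain]\label{lem:domain}
Let $q>1$, let $b\ge1$ be an integer, and define $N_n,m_n$ by \eqref{eq:Nm}.
There is a bounded $C^\infty$ strictly convex domain, with exactly one point
of zero curvature, which satisfies \eqref{eq:caps} and whose boundary
contains, for every large $n$, an arc satisfying \eqref{eq:arc} and
\eqref{eq:polygon}.
\end{lemma}

\begin{proof}
\textbf{The graph.}
Let $\psi$ be the convolution of $\max(t,0)$ with a smooth even probability
density supported in $[-1,1]$. Then $\psi$ is smooth, nonnegative and convex,
and $\psi(t)=\max(t,0)$ for $|t|\ge1$. Define $\gamma=\sum_{n\ge0}g_n$ on
$\R$ by
\begin{gather*}
 g_0''(x)=2^{-|x|^{-(b+1)q}},\qquad g_0(0)=g_0'(0)=g_0''(0)=0,\\
 g_n(x)=2^{-n^2}m_n\sum_{i=1}^{N_n}
        \psi\Big(\frac{|x|-2^{-n}}{m_n}-3i+2\Big)\qquad(n\ge1).
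\end{gather*}
Let $n\ge1$. The function $g_n$ vanishes for $|x|\le2^{-n}$ and is affine
for $x\ge2^{1-n}$. On $[2^{-n},2^{1-n}]$ its second derivative has period
$3m_n$ and integral $2^{-n^2}$ over each period. On a fixed bounded interval,
each fixed derivative of $g_n$ is at most $2^{-n^2+O(n)}$ in size. Hence
$\gamma$ is smooth, even and nonnegative, with $\gamma(0)=\gamma''(0)=0$ and
$\gamma''(x)>0$ for $x\ne0$.

\smallskip\noindent\textbf{Closing the curve.}
Choose $R$ so that the graph of $\gamma$ over $[-1,1]$ lies in the disc
$x^2+y^2<R^2$. Let $h(s)=se^{-1/s}$ for $s>0$ and $h(s)=0$ for $s\le0$. This
function is smooth, $h(s)\ge s-1$, and $h',h''>0$ on $(0,\infty)$. Put
\[
 \Omega=\{H<0\},\qquad H(x,y)=\gamma(x)-y+h(x^2+y^2-R^2).
\]
The function $H$ is smooth and convex, takes negative values, and tends to
infinity at infinity. So $\Omega$ is bounded and convex, and $\nabla H\ne0$
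on $\partial\Omega=\{H=0\}$, which is therefore smooth. Outside the closed
disc the Hessian of $H$ is positive definite, so the curvature is positive.
On the closed disc $H$ agrees with $\gamma(x)-y$ together with all
derivatives, so the boundary is the graph and its curvature is
$\gamma''/(1+\gamma'^2)^{3/2}$. The curvature thus vanishes only at $(0,0)$,
and $\Omega$ is strictly convex.

\smallskip\noindent\textbf{The polygonal arcs.}
Fix $n\ge1$ and write $x=2^{-n}+mt$ with $0\le t\le3N$. For these $x$, the
terms $g_l$ with $1\le l<n$ vanish, and $\sum_{l>n}g_l(x)=a_0+a_1mt$ is
affine, with $0\le a_1\le\gamma'(1)$. Hence $(x,\gamma(x))$ has the form
\eqref{eq:arc} with
\begin{gather*}
 P=(2^{-n},a_0),\qquad A=m\begin{pmatrix}1&0\\a_1&2^{-n^2}\end{pmatrix},\\
 G(t)=\sum_{l=1}^N\psi(t-3l+2)+2^{n^2}m^{-1}g_0(x).
\end{gather*}
For $t\in I_i$ the sum equals $\sum_{l\le i}(t-3l+2)$, which lies in
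$it+\Z$. Since $g_0''$ increases on $[0,1]$,
\[
 0\le g_0(x)\le g_0''(2^{1-n})=2^{-(2^{n-1-b}N)^q}.
\]
For large $n$ the last term of $G$ is therefore at most $2^{-2N^q}$. This is
\eqref{eq:polygon}.

\smallskip\noindent\textbf{The caps.}
We claim that every interval $I\subseteq[-1,1]$ satisfies
\begin{equation}\label{eq:turn}
 \int_I\gamma''\ge\exp(-C|I|^{-q}).
\end{equation}
By evenness we may assume that the right endpoint $x$ of $I$ is at least
$|I|/2$. The last quarter of $I$ then lies in $[x/2,x]$, so it contains an
interval of length $\ell=|I|/8$ inside a single $[2^{-n},2^{1-n}]$, $n\ge1$.
If $\ell\ge3m_n$, this interval contains a period of $g_n''$, and the
integral is at least $2^{-n^2}$, where $n\le\log_2(1/\ell)$. If
$\ell<3m_n=2^{-(b+1)n}$, the integral is at least
$\ell g_0''(2^{-n})\ge\ell\,2^{-\ell^{-q}}$. Both bounds imply
\eqref{eq:turn}.

Fix $0<L_0\le1/2$ with $L_0\max\kappa\le\pi/2$. A boundary arc of length
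$L\le L_0$ either lies in the graph over $[-1,1]$, where the slope is
bounded and \eqref{eq:turn} applies, or avoids the graph over $(-1/2,1/2)$,
in which case its curvature is bounded below. Either way the tangent turns
along it by at least $\exp(-C'L^{-q})$.

A cap of depth $\delta<1$ and length $\Lambda$ contains an arc of length
$L=\min(\Lambda/2,L_0)$ starting at the point of contact. Let
$\theta(s)\in[0,\pi/2]$ be the turning along the first $s$ units of this arc.
The distance from its far endpoint to the supporting line gives
\[
 \delta\ge\int_0^L\sin\theta(s)\dd s
 \ge\frac L2\sin\theta(L/2)\ge\exp(-C''L^{-q}).
\]
As $\Lambda$ is at most the perimeter,
$\Lambda\lesssim L\lesssim[\log(1/\delta)]^{-1/q}$. This is \eqref{eq:caps}.
\end{proof}

\subsection{Covering the torus along one doubling orbit}
For a second-moment argument, the multiples of one random vector are as good
as independent translations.

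\begin{lemma}[Random translates]\label{lem:cover}
Let $F\subseteq\T^2$ be a Borel set of positive measure and let $J\ge1$ be
an integer. For all $z\in\T^2$ outside a set of measure at most $2/(J|F|)$,
\[
 \Big|\bigcup_{0\le k<J}(F-2^kz)\Big|\ge\frac12.
\]
\end{lemma}

\begin{proof}
Let $u,z$ be independent and uniform on $\T^2$, and let $k>l\ge0$. The point
$v=u+2^lz$ is uniform and independent of $z$. A nonzero integer multiple of
$z$ is uniform, so $u+2^kz=v+(2^k-2^l)z$ is uniform and independent of $v$.
Thus $X(u,z)=\sum_{0\le k<J}\one_F(u+2^kz)$ has mean $J|F|$ and variance at
most $J|F|$. Chebyshev's inequality gives
\[
 \int_{\T^2}|\{u:X(u,z)=0\}|\dd z=\mathbb P(X=0)\le\frac1{J|F|}.
\]
The integrand therefore exceeds $1/2$ on a set of measure at most $2/(J|F|)$.
\end{proof}

\subsection{Shifted maximal functions and Fourier decay}
The two estimates used for Theorem~\ref{thm:positive} are classical, and we
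recall their proofs. For the first see \cite[Chapter~II]{Stein} and
\cite[Theorem~4.1]{Muscalu}.

\begin{lemma}[Shifted maximal inequality]\label{lem:shift}
For a Schwartz function $\varphi$ and $1<s<\infty$,
\[
 \|M_{\varphi(\cdot-v)}\|_{s\to s}\lesssim[\log(e+|v|)]^{1/s}
 \qquad(v\in\R^2).
\]
\end{lemma}

\begin{proof}
The $L^\infty$ operator norm is at most $\|\varphi\|_1$. Let
$K=\varphi(\cdot-v)$ and $K_k=D_kK$. We have $\|\nabla K\|_1\lesssim1$,
$\|K\|_1\lesssim1$ and $\int|x||K(x)|\dd x\lesssim1+|v|$. Hence, for $w\ne0$,
\[
 \int_{|x|>2|w|}|K_k(x-w)-K_k(x)|\dd x
 \lesssim\min\Big\{\frac{|w|}{2^k},\ 1,\ (1+|v|)\frac{2^k}{|w|}\Big\}.
\]
The sum over $k\in\Z$ is $O(\log(e+|v|))$. In the Calder\'on--Zygmund
decomposition, the $L^\infty$ bound controls the good part and this sum
controls the bad part. So the weak $(1,1)$ norm is $O(\log(e+|v|))$.
Marcinkiewicz interpolation with $L^\infty$ finishes the proof.
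\end{proof}

The second is van der Corput's lemma, whose usual proof needs no smoothness.

\begin{lemma}[Decay on a curved arc]\label{lem:decay}
If $\kappa\ge\varepsilon>0$ a.e.\ on an arc $\Gamma$ of a convex boundary,
then $|\widehat{\one_\Gamma\sigma}(\xi)|\le C(\varepsilon|\xi|)^{-1/2}$ with
an absolute constant $C$.
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ counterclockwise by arclength. The phase
$\Phi(s)=\xi\cdot y(s)$ is Lipschitz, with $\Phi'=|\xi|\cos\theta$ a.e.,
where $\theta$ is the tangent angle measured from $\xi$. This angle
increases by at most $2\pi$, and
$\theta(s')-\theta(s)\ge\varepsilon(s'-s)$ for $s<s'$. For $\tau>0$, the set
where $|\cos\theta|\le\tau$ therefore has length $O(\tau/\varepsilon)$. The
rest splits into $O(1)$ intervals on which $\Phi'$ is monotone, of one sign,
and at least $\tau|\xi|$ in size. Integration by parts against the monotone
function $1/\Phi'$ bounds the integral of $e^{-2\pi i\Phi}$ over each of them
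by $O(1/(\tau|\xi|))$. Take $\tau=(\varepsilon/|\xi|)^{1/2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Calderon} C.~P.~Calder\'on, \emph{Lacunary spherical means},
Illinois J. Math. \textbf{23} (1979), 476--484.

\bibitem{CW} X.~Cen and X.~Wu, \emph{Lacunary maximal operators on convex
boundaries}, preprint (2026), arXiv:2610.32873.

\bibitem{CG} B.~Chor and O.~Goldreich, \emph{On the power of two-point based
sampling}, J. Complexity \textbf{5} (1989), 96--106.

\bibitem{DR} J.~Duoandikoetxea and J.~L.~Rubio de Francia, \emph{Maximal and
singular integral operators via Fourier transform estimates}, Invent. Math.
\textbf{84} (1986), 541--561.

\bibitem{Elekes} G.~Elekes, \emph{Sums versus products in number theory,
algebra and Erd\H os geometry}, in: Paul Erd\H os and his Mathematics II,
Bolyai Soc. Math. Stud. \textbf{11} (2002), 241--290.

\bibitem{Problems} L.~Grafakos, D.~Oliveira e Silva, M.~Pramanik, A.~Seeger
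and B.~Stovall, \emph{Some problems in harmonic analysis}, arXiv:1701.06637;
Section~10, contributed by J.~Wright.

\bibitem{Muscalu} C.~Muscalu, \emph{Calder\'on commutators and the Cauchy
integral on Lipschitz curves revisited I. First commutator and
generalizations}, arXiv:1201.3845.

\bibitem{SW} A.~Seeger and J.~Wright, \emph{Problems on averages and lacunary
maximal functions}, Banach Center Publ. \textbf{95} (2011), 235--250.

\bibitem{SteinLimits} E.~M.~Stein, \emph{On limits of sequences of
operators}, Ann. of Math. (2) \textbf{74} (1961), 140--170.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\end{thebibliography}
\end{document}
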